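\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\uo}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}\ }

\begin{document}

\title{Optimal Multistage Boundary Crossing for Every Cost per Stage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Brownian motion with positive drift is observed in stages, at a cost $h$ per stage, until it is found above a level $a$. Bartroff determined the minimal risk to first order when $h$ grows like a power of $a$. We remove this restriction. One explicit sampler comes within $Ch$ of the minimal risk for all $a$, $h$ and drifts, and it is first-order optimal as $a\to\infty$, uniformly in $h>0$. We also determine the minimal risk to within $o(h)$, however $h$ varies with $a$. Extensions to random walks and power one tests are given.
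\end{abstract}

\section{INTRODUCTION AND SUMMARY}

When each look at the data has a price, an observer waiting for a process to reach a given level must balance looking too often against noticing too late. Let $X(t)$ be Brownian motion with known drift $\mu>0$ and unit variance parameter. The observer chooses stage lengths one after another and stops after the first stage that ends with $X\ge a$. If this takes time $T$ and $M$ stages, the risk is
\begin{equation}\label{risk}
R=E(T-a/\mu)+h\,EM.
\end{equation}
We write $R^*$ for its infimum. A change of scale reduces the problem to $\mu=1$, and our formulas are stated for that case.

General existence theory for such problems is given by Schmitz (1993). Lorden (1983) and Xing and Fellouris (2022) showed that tests with three or four stages can be asymptotically as efficient as fully sequential ones. The problem (\ref{risk}) itself was studied by Bartroff (2004, 2006). Put $h_0(a)=a$ and $h_m(a)=a^{2^{-m}}(\log a)^{1/2-2^{-m}}$. His main theorem (2006, Theorem 2.6) assumes that, for a fixed $m\ge1$, either $h_m(a)\ll h\ll h_{m-1}(a)$ or $h/h_m(a)$ has a positive finite limit. It gives $\lim R^*/h$ and a first-order optimal sampler, which depends on the case at hand. Bartroff (2007) extended this to random walks, for the same range of $h$. In that range $h>a^\eps$ for some $\eps>0$ and the expected number of stages stays bounded. In particular a fixed cost per stage is excluded.

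Here we treat all $h>0$. Theorem \ref{main} shows that one explicit sampler $\delta_h$ satisfies
\[
R(\delta_h)\le R^*+\frac{Ch}{\sqrt{\log(2+h)}}\qquad\mbox{for all }a,h>0,
\]
with $C$ an absolute constant, and that $R(\delta_h)/R^*\to1$ as $a\to\infty$, uniformly in $h$. Theorem \ref{value} gives $R^*$ to within $o(h)$, that is, to within a vanishing fraction of the cost of one stage. Its leading term, for $a\to\infty$ with $\log(2+h)=o(\log a)$, is
\[
R^*\sim h\left[\log_2\frac{\log a}{\log(2+h)}+2\Bigl(\log^+\frac1h\Bigr)^2\right].
\]
For fixed $h$ the next term is a periodic function of $\log_2\log a$. Theorem \ref{walk} carries the results for $h\ge1$ over to random walks with a finite third moment. Bartroff (2007) requires either a fourth moment together with a lattice or strong nonlattice condition, or exponential moments.

Two quantities in Theorem \ref{value}, the periodic function and an additive constant for $h\to0$, are obtained as limits, and we do not evaluate them. For bounded $h$ we show only that the excess risk of $\delta_h$ is $O(h)$.

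\section{MULTISTAGE SAMPLERS}

A \emph{sampler} is a sequence of stage lengths $T_k>0$ in which $T_{k+1}$ is determined by the path up to time $T^k=T_1+\cdots+T_k$. Let $Y_k=a-X(T^k)$, $Y_0=a$, $M=\inf\{k:Y_k\le0\}$ and $T=T^M$. The process $\mu X(t/\mu^2)$ has unit drift and variance, so replacing $(a,h,\mu)$ by $(\mu a,\mu^2h,1)$ leaves $R/h$ unchanged. From now on $\mu=1$. The letters $c,C$ denote positive constants, absolute unless stated otherwise, and $f\asymp g$ means $cg\le f\le Cg$.

Let $\phi,\Phi$ be the standard normal density and distribution function, and let $\Delta(z)=\phi(z)-z\Phi(-z)$. As $z\to\infty$,
\begin{equation}\label{mills}
\Delta(z)=\phi(z)\bigl[z^{-2}-3z^{-4}+O(z^{-6})\bigr].
\end{equation}
Following Bartroff, we describe a stage of length $t$, begun at distance $x>0$ from the boundary, by its quantile $z=(x-t)/\sqrt t$. Thus $t=t(x,z)=s^2$, where
\[
s=s(x,z)=\tfrac12\bigl(\sqrt{z^2+4x}-z\bigr),\qquad \sqrt x-z^+\le s\le\sqrt x+z^-.
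\]
The distance after the stage is $Y=Y(t)=x-X(t)=s(z-Z)$, with $Z$ standard normal. The expected overshoot in units of $h$ is
\[
w(x,t)=E(X(t)-x)^+/h=s\Delta(z)/h.
\]
By Wald's equation,
\begin{equation}\label{sum}
R/h=E\sum_{k=1}^M\bigl[1+w(Y_{k-1},T_k)\bigr].
\end{equation}
(If the right side is finite, so is the left. Indeed $T_k\le Y_{k-1}+hw(Y_{k-1},T_k)$, so each $T^{n\wedge M}$ is integrable by induction, and $ET^{n\wedge M}=EX(T^{n\wedge M})$ is bounded in $n$.)

Write $v(a)=v_h(a)=R^*/h$ for $a>0$, and set $v=0$ on $(-\infty,0]$. Then $1\le v(a)<\infty$, since stages of constant length have finite risk. Define
\[
\cL_tf(x)=1+w(x,t)+Ef(x-X(t)).
\]

\subsection{The optimality equation}

The first lemma quantifies the coupling by which Bartroff (2006) proved monotonicity of the optimal continuation risk. The second is a standard comparison principle of dynamic programming. The proofs of the lemmas, and of Theorem \ref{walk}, are deferred to the Appendix.

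\begin{lem}\label{scale}
For $x,h>0$ and $\kappa\ge1$,
\[
v_h(x)\le v_h(\kappa x)\le\kappa v_h(x),\qquad v_{\kappa h}(\kappa x)\le v_h(x),\qquad v_{\kappa h}(x)\le v_h(x)\le\kappa v_{\kappa h}(x).
\]
Moreover $v(x)=\inf_{t>0}\cL_tv(x)$.
\end{lem}

\begin{lem}\label{comp}
Let $x_*\ge0$, and let $f$ be a Borel function on $\mathbb R$ that is bounded below and is $O(1+x^+)$.

{\rm(a)} If $f\le v$ on $(-\infty,x_*]$ and $f(x)\le\cL_tf(x)$ for all $x>x_*$ and $t>0$, then $f\le v$.

{\rm(b)} If $f\ge v$ on $(-\infty,x_*]$ and $f(x)\ge\cL_{t(x)}f(x)$ for all $x>x_*$, with $t(\cdot)$ Borel, then $f\ge v$. If $x_*=0$, the sampler $T_{k+1}=t(Y_k)$ has risk at most $hf(a)$.
\end{lem}

\subsection{The sampler $\delta_h$}

For $\lambda>0$ let
\[
\Psi(\lambda)=\min_z\,[\lambda\Delta(z)+\Phi(z)].
\]
The minimum is attained at the unique root $z^*(\lambda)$ of $\phi(z)/\Phi(-z)=\lambda$. The function $\Psi$ is concave and increases from 0 to 1, and the choice $z=-\lambda^{-1/2}$ shows that $\Psi(\lambda)\le C\sqrt\lambda$. For $x>0$ let $q=q(x)$ be the positive root of
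\begin{equation}\label{q}
qe^q=\frac{x^2}{8\pi h^2},
\end{equation}
and put $q(x)=0$ for $x\le0$. At distance $x$ from the boundary, the sampler $\delta_h$ takes a stage of length $t(x,z_h(x))$, where
\begin{equation}\label{rule}
z_h(x)=\begin{cases}
z^*(\sqrt{1+x}/h),&h\ge1,\ x\le h^{5/2},\\
\sqrt{\log(x/h^2)},&h\ge1,\ x>h^{5/2},\\
\sqrt{q(x)},&h<1.
\end{cases}
\end{equation}
We write $\cL$ for $\cL_t$ with this choice of $t$, and $J(a)=R(\delta_h)/h$. The first two lines of (\ref{rule}) are stationary versions of stage sizes used by Bartroff (2006), who also introduced the map
\[
F(x)=\sqrt{x\log(x/h^2)}.
\]
The next two lemmas describe a single stage, with errors that can be summed over any number of stages.

\begin{lem}\label{last}
Let $h\ge1$. For all $x>0$,
\begin{equation}\label{lastb}
1+\Psi(\sqrt x/h)-Ch^{-1/4}\le v(x)\le1+C\Bigl(\frac{1+x}{h^2}\Bigr)^{1/4}+\frac{Cx}{h^2}.
\end{equation}
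If $x\le h^{5/2}$, then $\cL v(x)\le1+\Psi(\sqrt x/h)+Ch^{-1/8}$.
\end{lem}

\begin{lem}\label{red}
If $h\ge1$ and $x>h^{5/2}$, then $v(x)$ and $\cL v(x)$ both equal
\[
1+v(F(x))+O\bigl((\log2h\cdot\log2x)^{-1/4}\bigr).
\]
Also, as $x\to\infty$, $v(x)=1+v(F(x))+O((\log x)^{-1/4})$ uniformly for $h$ in any compact subset of $(0,\infty)$.
\end{lem}

For small $h$ most stages are taken close to the boundary, and a different description is needed. A stage with quantile $z>0$ begun at distance $z^2(y+y^2)$ ends at mean distance $z^2y$. Such stages are counted by the Abel function, or Fatou coordinate, of the map $y\mapsto y+y^2$, a classical object in iteration theory (see Milnor (2006), Section 10). For $y>0$ put $y_0=y$ and $y_n=\sqrt{y_{n-1}+1/4}-1/2$, and define
\[
\omega(y)=\prod_{n\ge1}\frac{(1+y_n)^2}{1+2y_n},\qquad
\alpha(y)=-\frac1y+\log y+\int_0^y\frac{\omega(r)-1-r}{r^2}\,dr.
\]
Thus $\alpha'(y)=\omega(y)/y^2$.

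\begin{lem}\label{abel}
On $(0,2]$ we have $\omega(y)=1+y+O(y^2)$ and $|y^j\omega^{(j)}(y)|\le C_jy$ for $j\ge1$. For all $y>0$,
\[
\alpha(y+y^2)=\alpha(y)+1,\qquad \alpha'(y)\asymp\frac1{y\log(1+y)},\qquad|\alpha^{(j+1)}(y)|\le C_jy^{-j}\alpha'(y).
\]
For $y\ge2$, $\alpha(y)=\log_2\log y+O(1)$.
\end{lem}

Let $x_0$ solve $q(x_0)=4$. Define
\[
g(q)=q+\frac12-\frac{37}{4q},\qquad
\rho(x)=\frac{g(q(x))}{x^2}\,\omega\Bigl(\frac x{q(x)}\Bigr)\quad(x\ge x_0),
\]
and $\rho=0$ on $(-\infty,x_0)$. One may think of $\rho(x)$ as the cost incurred per unit time at distance $x$, in units of $h$. Our approximation to $v$ is its Green potential
\[
u=u_h=G\rho,\qquad\mbox{where}\quad G\sigma(x)=\int_0^\infty\bigl(e^{-2(r-x)^+}-e^{-2r}\bigr)\sigma(r)\,dr
\]
for $x>0$, and $G\sigma(x)=0$ for $x\le0$.

\begin{lem}\label{small}
Let $h<1$. Then $0\le u\le C(1+q^2)$. There are an absolute constant $Q$ and Borel functions $\uo,\uu$ with
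\[
|\uo-u|+|\uu-u|\le C(1+q)^{-1/2}\quad\mbox{on }\mathbb R
\]
such that the following hold when $q=q(x)\ge Q$. Here $t_0=t(x,\sqrt q)$ and $t_1=t(x,\sqrt q/2)$.

{\rm(i)} $\cL\uo(x)\le\uo(x)-q^{-3}$.

{\rm(ii)} The difference $\cL_t\uu(x)-\uu(x)$ is at least $q^{-3}$ for all $t>0$. It is at least $q$ if $t>t_1$, and at least $1/3$ if $x\le1$ and $t\le t_0/2$.

{\rm(iii)} $t_1\le4t_0$, and $P(Y(t)<\sqrt{xh}/4)\le\Phi(-\sqrt q/8)$ for $t\le t_1$.
\end{lem}

Let $L=q(1)$, so that $Le^L=1/(8\pi h^2)$ and $L\sim2\log(1/h)$ as $h\to0$. With $\gamma_E$ denoting Euler's constant, set
\[
U_h(a)=\frac{L^2}2+\Bigl(\frac72-2\gamma_E-\log4\Bigr)L-\frac{31}4\log L+\alpha\Bigl(\frac aL\Bigr)+L\int_0^\infty\frac{e^{-2r}\,dr}{(a+r)^2}.
\]

\begin{lem}\label{closed}
The difference $u_h(a)-U_h(a)$ tends to a constant as $h\to0$ and $a\to\infty$, at arbitrary relative rates.
\end{lem}

\subsection{Optimality of $\delta_h$}

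We can now state the main results.

\begin{thm}\label{main}
There is an absolute constant $C$ such that, for all $a,h>0$,
\begin{equation}\label{regret}
R^*\le R(\delta_h)\le R^*+\frac{Ch}{\sqrt{\log(2+h)}},
\end{equation}
and, for all $a\ge3$,
\begin{equation}\label{ratio}
\sup_{h>0}\frac{R(\delta_h)}{R^*}\le1+\frac C{\log\log a}.
\end{equation}
\end{thm}

For $h\ge1$ let $n\ge0$ be the least integer for which the iterate $F^n(a)$ is at most $h^{5/2}$, and put
\[
N_h(a)=n+1+\Psi\bigl(\sqrt{F^n(a)}/h\bigr).
\]

\begin{thm}\label{value}
{\rm(a)} For all $h\ge1$ and $a>0$,
\[
|R^*/h-N_h(a)|\le C/\sqrt{\log2h}.
\]
For $a\ge h$ we have $N_h(a)=\log_2(\log2a/\log2h)+O(1)$.

{\rm(b)} For each $h>0$ there is a continuous function $P_h$ of period $1$ such that
\[
R^*/h=\log_2\log a+P_h(\log_2\log a)+o(1)
\]
as $a\to\infty$, uniformly for $h$ in compact subsets of $(0,\infty)$. Moreover $\max P_h-\min P_h\to1$ as $h\to\infty$.

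{\rm(c)} For all $h<1$ and $a>0$, $|R^*/h-u_h(a)|\le C$. There are absolute constants $\gamma_0,\gamma$ such that
\begin{align}
R^*/h&=u_h(a)+\gamma_0+o(1)&&\mbox{as }h\to0,\ a/h\to\infty,\label{g0}\\
R^*/h&=U_h(a)+\gamma+o(1)&&\mbox{as }h\to0,\ a\to\infty.\label{g1}
\end{align}
\end{thm}

Every sequence $(a,h)$ with $a\to\infty$ has a subsequence on which $h$ converges in $[0,\infty]$. The three parts therefore give $R^*$ to within $o(h)$ in every case.

To compare with Bartroff (2006), suppose that $h/h_m(a)$ has a positive finite limit. His Lemma 2.8 shows that $\sqrt{F^{m-1}(a)}/h$ has a limit $\lambda\in(0,\infty)$. Then $n=m-1$ eventually, and part (a) gives his limit $m+\Psi(\lambda)$.

\pf{Theorems \ref{main} and \ref{value}}
\emph{The case $h\ge1$.} Put $\eta=(\log2h)^{-1/2}$. For $x>h^{5/2}$ we have $F(x)\le\sqrt{x\log x}\le\min(x^{3/4},x/\sqrt e)$. Hence the errors in Lemma \ref{red} at $a,F(a),\ldots,F^{n-1}(a)$ add up to $O(\eta)$. Lemma \ref{last} at $F^n(a)$ now gives $v(a)=N_h(a)+O(\eta)$. With $\ell(x)=\log_2\log x$, we have for large $x>h^{5/2}$
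\begin{equation}\label{ell}
\ell(F(x))=\ell(x)-1+O\bigl((\log x)^{-1/2}\bigr),\qquad
\frac{d\,\ell(F(x))}{d\,\ell(x)}=1+O\bigl((\log x)^{-1/2}\bigr).
\end{equation}
Summing the first relation along the orbit gives the estimate of $N_h(a)$ in part (a).

To bound $J$, iterate the definition of $\cL$ and use $v\ge0$ to get
\begin{equation}\label{tel}
J(a)\le v(a)+E\sum_{k=0}^{M-1}(\cL v-v)(Y_k).
\end{equation}
Let $b_j=\max(h^{5/2},e^{20})^{(4/3)^j}$, $I_0=(0,b_0]$ and $I_j=(b_{j-1},b_j]$. Lemmas \ref{last} and \ref{red} give
\begin{equation}\label{block}
\cL v-v\le C\eta\,(3/4)^{j/4}\quad\mbox{on }I_j.
\end{equation}
From $x\in I_j$ with $j\ge1$, the next distance is at most $F(x)+\sqrt x\,|Z|$, and $F(x)\le x^{3/4}/2$. By Chebyshev's inequality it exceeds $b_{j-1}$ with probability at most $4b_{j-1}^{-1/2}$. These bounds sum to less than $1/2$.

From $I_0$ the sampler stops within two stages with probability at least $c$. For bounded $h$ this holds because $z_h$ is bounded on $I_0$. For large $h$ we use $z^*(\lambda)\le\lambda$: the event $Z\ge0$ leads to a distance at most $2h^{3/2}$, and there $z_h\le2$.

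Thus, after any visit to $I_j$, with probability at least $c/2$ there are at most two further visits. By the Markov property the expected number of visits is at most $C$. Now (\ref{tel}) and (\ref{block}) give (\ref{regret}) for $h\ge1$.

\medskip
\emph{The case of fixed $h$.} Let $h$ range over a compact subset of $(0,\infty)$. For large $x$ the map $F$ is increasing and (\ref{ell}) holds. By Lemma \ref{red} and (\ref{ell}), the limits
\[
\hat v(x)=\lim_{k\to\infty}[v(F^{-k}(x))-k],\qquad\hat\ell(x)=\lim_{k\to\infty}[\ell(F^{-k}(x))-k]
\]
exist uniformly, and $\hat v-v$ and $\hat\ell-\ell$ tend to 0 uniformly as $x\to\infty$. Both limits are continuous in $(h,x)$, by Lemma \ref{scale}, and both increase by 1 under $F^{-1}$. The derivative $d\hat\ell/d\ell$ is a convergent product of positive factors, so $\hat\ell$ is strictly increasing. Hence $\hat v=\hat\ell+P_h(\hat\ell)$, where $P_h$ has period 1 and is jointly continuous in $h$ and its argument. This gives the expansion in (b).

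Since $\hat v$ is nondecreasing, $\max P_h-\min P_h\le1$. Now fix $\eps\in(0,1/2)$ and let $h\to\infty$. At $x=h^{2+\eps}$ and at $x=h^{4-\eps}$ we have $v\to2$ by (a). At both points $\hat v-v\to0$ and $\hat\ell-\ell\to0$, by Lemma \ref{red} and (\ref{ell}). The two values of $\ell$ differ by $\log_2[(4-\eps)/(2+\eps)]$. Letting $\eps\to0$ completes (b).

\medskip
\emph{The case $h<1$: bounded error.} Let $q(x_*)=Q$. On $(-\infty,x_*]$ we have $\uu\le C$, so Lemmas \ref{comp}(a) and \ref{small}(ii) give $v\ge\uu-C$.

For the upper bound take $f=\uo+C_1+C_21_{(0,\infty)}$, with $C_1$ chosen so that $\uo+C_1\ge0$. Lemma \ref{small}(i) gives $\cL f\le f$ on $(x_*,\infty)$. If $0<x\le x_*$, then (\ref{q}) gives $s\le x/z=2h/\phi(z)\le Ch$, so $\cL\uo(x)-\uo(x)\le C$. The stopping probability there is at least $\Phi(-\sqrt Q)$. Hence $\cL f\le f$ on all of $(0,\infty)$ when $C_2$ is a large absolute constant. By Lemma \ref{comp}(b),
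\[
u-C\le v\le J\le u+C.
\]
This proves the first claim of (c) and completes (\ref{regret}).

For (\ref{ratio}), use $v\ge1$ if $\log(2+h)\ge\sqrt{\log a}$. Otherwise use also $v_h(a)\ge v_{h\vee1}(a)\ge\frac12\log_2\log a-C$, which follows from (a).

\medskip
\emph{The case $h\to0$: the lower limit.} Put $\Gamma_h=v_h-u_h$, and let $A$ be an absolute bound for $2|v-\uo|$ and $2|v-\uu|$. By Lemma \ref{scale} and the bound just proved, $v_h(h\xi)$ increases to a finite continuous limit as $h\downarrow0$, for $\xi>0$. Note that $q(hr)$ does not depend on $h$. Since $\omega(y)\le C(1+y)$, dominated convergence gives
\[
u_h(h\xi)\to\int_{x_0/h}^\infty2(r\wedge\xi)\,g(q(hr))\,r^{-2}\,dr.
\]
Both families are monotone in $\xi$, so $\Gamma_h(h\xi)$ converges locally uniformly on $(0,\infty)$ to a bounded function $\Gamma(\xi)$. Define $\gamma_0=\liminf_{\xi\to\infty}\Gamma(\xi)$.

For large $\xi$ let $I=[h\sqrt\xi/4,h\xi]$ and
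\[
f=\uu+\inf_I(v-\uu)-A1_{(-\infty,h\sqrt\xi/4)}.
\]
Then $f\le v$ on $(-\infty,h\xi]$. For $x>h\xi$ the indicator lowers $\cL_tf(x)$ by at most $A\Phi(-\sqrt q/8)\le q^{-3}$ if $t\le t_1$, and by at most $A\le q$ otherwise. So Lemmas \ref{small}(ii) and \ref{comp}(a) give $f\le v$. Letting $h\to0$ and then $\xi\to\infty$, we obtain
\begin{equation}\label{liminf}
\liminf\Gamma_h(a)\ge\gamma_0\quad\mbox{as }h\to0,\ a/h\to\infty.
\end{equation}

\emph{The case $h\to0$: the upper limit.} We first bound $\Gamma_h$ on a short interval, and then show that $\delta_h$ is unlikely to jump over it. Choose $\xi_n\to\infty$ with $\Gamma(\xi_n)\to\gamma_0$. Choose $\bar h_n\le1/(2\xi_n)$ so that $|\Gamma_h(h\xi_n)-\Gamma(\xi_n)|\le1/n$ for $h\le\bar h_n$. Below, limits are taken as $n\to\infty$, uniformly in $h\le\bar h_n$. Put $x=h\xi_n$ and $s=\sqrt{t_0}$. Then $s\sim x/\sqrt{q(x)}$, so $s\to0$ and $s/x\to0$.

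Choose $t$ with $\cL_tv(x)\le v(x)+1/n$. Then
\[
\gamma_0+o(1)\ge\bigl[\cL_t\uu(x)-\uu(x)\bigr]+E(v-\uu)(Y(t)).
\]
The last term is bounded, so Lemma \ref{small}(ii) forces $t\le t_1$ for large $n$. By Lemma \ref{small}(iii) and (\ref{liminf}), $(v-\uu)(Y(t))\ge\gamma_0-o(1)$ with probability tending to 1. Consequently the bracket tends to 0, so that $t\ge t_0/2$, and
\[
E|\Gamma_h(Y(t))-\gamma_0|\to0.
\]
Now $(Y(t)-x)/s$ is normal, with mean $o(1)$ and variance in $[1/2,4]$. Thus the bounded functions $\zeta\mapsto\Gamma_h(x+s\zeta)$ tend to $\gamma_0$ in $L^1$ on every bounded interval.

Fix $B>0$ and let $I'=[x-Bs,x]$. From a point $x'$, a stage of $\delta_h$ leads to a normal variable $Y'$ with standard deviation $s'=s(x',\sqrt{q(x')})$ and mean $m'=x'-s'^2$. For $x'\in I'$ we have $s'\sim s$. Since $v\le\cL v$, Lemma \ref{small}(i) gives
\begin{equation}\label{window}
(v-\uo)(x')\le E(v-\uo)(Y')=\gamma_0+o(1)\quad\mbox{uniformly on }I'.
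\end{equation}
If $x<x'\le2x$, then $s'\le3s$ and $(x-m')/s'\le s'\le1$. Log-concavity of $\Phi$ gives
\[
P(Y'<x-Bs)\le\eta_B\,P(Y'\le x),\qquad\eta_B=2\Phi(1-B/3).
\]
The relation $x'=m'+m'^2/q(x')$ shows that $m'$ increases with $x'$. So for $x'>2x$ we have $m'\ge3x/2$, and $P(Y'\le x)\le\Phi(-\sqrt{q(x')}/3)$. Therefore $H=1_{(-\infty,x-Bs)}+\eta_B1_{(x,\infty)}$ satisfies
\[
A\,EH(Y')\le AH(x')+q(x')^{-3}\quad\mbox{for all }x'>x
\]
when $n$ is large. Lemma \ref{comp}(b) now applies to $f=\uo+\sup_{I'}(v-\uo)+AH$ with $x_*=x$. With (\ref{window}) it gives
\[
\Gamma_h(a)\le\gamma_0+A\eta_B+o(1)\quad\mbox{for all }h\le\bar h_n,\ a>h\xi_n.
\]
Letting $n\to\infty$ and then $B\to\infty$ proves (\ref{g0}). Finally, (\ref{g1}) follows from Lemma \ref{closed}.\qed

\subsection{Random walks}

After rescaling space and time, a nondegenerate random walk with positive mean and finite variance can be written as $X(t)$, $t=0,\tau,2\tau,\ldots$, with $EX(t)=\mathrm{Var}\,X(t)=t$. Stage lengths must now be multiples of $\tau$, and we round those of $\delta_h$ upward.

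\begin{thm}\label{walk}
Suppose that $E|X(\tau)|^3<\infty$. For all $a>0$ and $h\ge1$, both $R^*/h$ and $R(\delta_h)/h$ are within $C/\sqrt{\log2h}$ of $N_h(a)$, where $C$ depends only on the law of $X(\tau)$. In particular $R(\delta_h)/R^*\to1$ as $a\to\infty$, uniformly in $h\ge1$.
\end{thm}

\section{AN APPLICATION TO HYPOTHESIS TESTING}

Let $P_0$ and $P_1$ be equivalent on the data up to each time $t$, with log-likelihood ratio $\log(dP_1/dP_0)=\theta X(t)$ for some $\theta>0$. Suppose that under $P_1$ the process $X$ is our Brownian motion or a walk as in Theorem \ref{walk}. A \emph{power one test} samples in stages and may stop to reject $P_0$. With costs $c$ per unit time and $d$ per stage, its risk is
\[
r=cE_1T+dE_1M+P_0(T<\infty).
\]
Put $h=d/c$ and $a=\theta^{-1}\log(1/d)$. Bartroff (2007, Theorem 3.1) found the minimal risk to within $o(d)$ when $(a,h)$ lies in the range described in Section 1. The following covers all $c\le d$. Its constants depend on $P_0$ and $P_1$.

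\begin{cor}
Let $K=\theta^{-1}\log(a\wedge h)$. As $d\to0$, uniformly in $0<c\le d$, the minimal risk and the risk of the test that runs $\delta_h$ to the boundary $a+K$ both equal
\[
ca+d\left[N_h(a)+O\bigl((\log2h)^{-1/2}\bigr)+o(1)\right].
\]
\end{cor}

\noindent{\bf Proof.} Let $\eta=(\log2h)^{-1/2}$, and let $v$ be the Brownian value function. For a test of finite risk, a change of measure gives
\[
r/d=E_1\bigl[T/h+M+e^{\theta(a-X(T))}\bigr].
\]
For the stated test this is at most $(a+K)/h+v(a+K)+C\eta+1/(a\wedge h)$. Here $K/h\le C\eta$ and $v(a+K)-v(a)\le Kv(a)/a=o(1)$, which gives the upper bound.

Conversely, if a test stops with $y=a-X(T)>0$, continue with $\delta_h$ until $a$ is crossed. By (\ref{lastb}) and the preceding theorems, this adds to the conditional mean of $T/h+M$ at most
\[
y/h+v(y)+C\eta\le1+Ch^{-1/2}y+C\eta\le e^{\theta y}+C'\eta.
\]
Hence $a/h+R^*/h\le r/d+C'\eta$.\qed

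\medskip
For example, when $c=d$ the minimal risk is
\[
d\bigl[\theta^{-1}\log(1/d)+\log_2\log\log(1/d)+O(1)\bigr].
\]

\appendix
\section{PROOFS OF THEOREMS AND LEMMAS}

\pf{Lemma \ref{scale}}
Remove the drift from the path of each stage and rescale it to unit duration. The resulting paths are independent standard Brownian motions on $[0,1]$. A sampler amounts to a rule giving each quantile $z_k$ as a function of the earlier standardized paths, and such a rule can be used from any initial distance.

The function $s(\cdot,z)$ is nonnegative, increasing and concave, so $s(x,z)\le s(\kappa x,z)\le\kappa s(x,z)$. Use the same rule from $x$ and from $\kappa x$. By induction the two runs stop at the same stage, and the ratios of their distances, and of their overshoots, lie in $[1,\kappa]$. By (\ref{sum}) this proves the first two assertions. The third is immediate from (\ref{sum}).

Conditioning on the first stage gives $v\ge\inf_t\cL_tv$. For the reverse inequality, continue from a distance $y\in(\kappa^{j-1},\kappa^j]$ with a rule that is $\eps$-optimal from $\kappa^j$. This is a measurable choice, and it costs at most $\kappa v(y)+\eps$. Let $\kappa\downarrow1$ and $\eps\downarrow0$.\qed

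\pf{Lemma \ref{comp}}
The variable $\sup_t(-X(t))$ is exponential, which provides the domination needed below.

(a) The function $f_1=\max(f,v)$ vanishes on $(-\infty,0]$ and satisfies $f_1\le\cL_tf_1$ on $(0,\infty)$. For a sampler of finite risk, iteration gives $f_1(a)\le R/h+E[f_1(Y_n);M>n]$. The last term tends to 0.

(b) Use the rule $t(\cdot)$ until the first index $\sigma$ with $Y_\sigma\le x_*$. Iteration gives
\[
f(a)\ge E\sum_{k=1}^{\sigma\wedge n}[1+w(Y_{k-1},T_k)]+Ef(Y_{\sigma\wedge n}).
\]
Thus $\sigma<\infty$ almost surely, and the last assertion follows on letting $n\to\infty$. Since $v\le\cL_tv$, the sequence $(f-v)(Y_{\sigma\wedge n})$ is a dominated supermartingale with a nonnegative limit. Hence $f(a)\ge v(a)$.\qed

\pf{Lemma \ref{last}}
The lower bound is trivial for $x\le h$, where $\Psi(\sqrt x/h)\le Ch^{-1/4}$. For $x>h$ use $v(x)\ge1+\inf_z[s\Delta(z)/h+\Phi(z)]$. If $z\ge h^{1/4}$, then $\Phi(z)\ge1-h^{-1/2}$. Otherwise $s\ge(1-h^{-1/4})\sqrt x$, and the bracket is at least $(1-h^{-1/4})\Psi(\sqrt x/h)$.

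By Lemma \ref{scale}, $v(y)\le v(h^2)(1+y/h^2)$ for $y>0$. A stage with $z=0$ from $x=h^2$ therefore gives $v(h^2)\le1+\phi(0)+(\frac12+\phi(0))v(h^2)$. Hence $v(y)\le14(1+y/h^2)$.

Now let $x\le h^{5/2}$, $\lambda=\sqrt{1+x}/h$ and $z=z^*(\lambda)$. Then $1/h\le\lambda\le2h^{1/4}$ and $-\sqrt{2\log h}\le z\le\lambda$. Since $s\le\sqrt x+z^-$,
\begin{equation}\label{A1}
w\le\lambda\Delta(z)+Ch^{-1/2},\qquad P(Y>0)=\Phi(z),\qquad EY^+\le Ch^{3/2}.
\end{equation}
Our bound on $v$ gives $v(x)\le\cL v(x)\le1+14\Psi(\lambda)+Ch^{-1/2}\le1+C\sqrt\lambda$. Together with $v(x)\le28x/h^2$ for $x\ge h^2$, this proves (\ref{lastb}). Inserting (\ref{lastb}) into $\cL v$, and using (\ref{A1}) and Jensen's inequality, we get $\cL v(x)\le1+\Psi(\lambda)+Ch^{-1/8}$. Finally, $\Psi(\lambda)\le\Psi(\sqrt x/h)+\Psi(1/h)$ by concavity.\qed

\pf{Lemma \ref{red}}
Write $F=F(x)$ and $z=\sqrt{\log(x/h^2)}$. We claim that, for any $h>0$, if $z\ge2$ and $x\ge z^4$ then
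\begin{equation}\label{A2}
\min\{ce^z/z^2,\,(1-4/z)v(F)\}\le v(x)-1\le\cL_{t(x,z)}v(x)-1\le(1+2/z)v(F).
\end{equation}
For the quantile $z$ we have $w\le\sqrt x\,\phi(z)/(hz^2)\le z^{-2}$ and $Y\le F(1+|Z|/z)$. So Lemma \ref{scale} gives the upper bound.

Consider any other quantile $z'$. If $z'<z-1$, then $w\ge\sqrt x\,\Delta(z-1)/(2h)\ge ce^z/z^2$. If $z'\ge z-1$, then $Y=m(1-Z/z')$, where
\[
m=x-t(x,z')\ge(z-1)(\sqrt x-z)\ge(1-2/z)F.
\]
Hence $Ev(Y)\ge v(F)\,E\min(1,Y^+/F)\ge(1-4/z)v(F)$. This proves (\ref{A2}).

Let $h\ge1$ and $x>h^{5/2}$. Then $\frac15\log x\le z^2\le\log x$, so (\ref{A2}) applies when $x\ge e^{20}$. Iterate its upper bound until the argument is at most $\max(h^{5/2},e^{20})$, where $v\le C$ by Lemma \ref{last}. Since $F\le x^{3/4}$, the product of the factors $1+2/z$ is bounded, and
\begin{equation}\label{A3}
v(x)\le C\Bigl(1+\log\frac{\log2x}{\log2h}\Bigr)\le C'\Bigl(\frac{\log2x}{\log2h}\Bigr)^{1/4}.
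\end{equation}
For $x$ above an absolute constant, the minimum in (\ref{A2}) is therefore its second term. The error is then $O(v(x)/z)$, which is of the stated order. For smaller $x$, both $h$ and all the terms are bounded.

For $h<1$ bounded away from 0, use (\ref{A2}) with $z^2\sim\log x$ and $v_h\le v_1/h=O(\log\log x)$.\qed

\pf{Lemma \ref{abel}}
Since $y_{n-1}=y_n+y_n^2$, we have $y_n\downarrow0$ and $\sum_{n\ge1}y_n^2=y$. The factors of $\omega$ are $1+y_n^2/(1+2y_n)$, so $\omega(y)=1+y+O(y^2)$ on $(0,2]$.

The map $\zeta\mapsto\sqrt{\zeta+1/4}-1/2$ sends the right half-plane injectively into itself. Its iterates $\zeta_n$ satisfy $|\zeta_n|\le3y_n$ on the disc $|\zeta-y|<y/2$, by the Schwarz--Pick lemma. The product thus converges uniformly on this disc, and $|\omega(\zeta)-1|\le e^{9y}-1$. Cauchy's estimates give the bounds on $\omega^{(j)}$.

The $n$th partial product divided by $\zeta^2$ is the derivative of the univalent function $-1/\zeta_n$. By Hurwitz's theorem $\alpha$ is univalent on the disc. Each Taylor coefficient is bounded over the class of normalized univalent functions on the unit disc (Duren (1983), Chapter 2), and this gives the bounds on $\alpha^{(j+1)}$.

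The product formula gives $(1+2y)\alpha'(y+y^2)=\alpha'(y)$. So $\alpha(y+y^2)-\alpha(y)$ is constant, and its limit at 0 is 1. The function $\chi(y)=y\log(1+y)\alpha'(y)$ is positive and continuous, and it tends to 1 at 0. For $y\ge1$,
\[
\frac{\chi(y+y^2)}{\chi(y)}=\frac{(1+y)\log(1+y+y^2)}{(1+2y)\log(1+y)}=1+O(1/y).
\]
Orbits starting in $[1,2]$ at least double at each step, so $\chi\asymp1$. The last assertion follows from $y^2\le y+y^2\le(y+1)^2-1$.\qed

\pf{Lemma \ref{small}}
\emph{Step 1: the potentials.} Let $D=x\,d/dx$. For $x\ge x_0$,
\[
Dq=\frac{2q}{q+1},\qquad D^jq=O(q^{-2})\ \ (j\ge2),\qquad D\log\frac xq=\frac{q-1}{q+1}\in[\tfrac35,1].
\]
Since $\rho=g(q)q^{-2}\alpha'(x/q)$, Lemma \ref{abel} gives
\begin{equation}\label{A4}
\rho(x)\asymp\frac1{x\log(1+x/q)},\qquad|\rho^{(j)}(x)|\le Cx^{-j}\rho(x)\quad(j\le6).
\end{equation}
In particular $\rho\le C(q/x^2+1/x)$. For $x>0$,
\begin{equation}\label{A5}
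(G\sigma)'(x)=2\int_x^\infty e^{-2(r-x)}\sigma(r)\,dr.
\end{equation}
So $xu'(x)\le Cq$ for $x\ge x_0$, and $u'\le u'(x_0)$ on $(0,x_0)$. Hence $u\le C(1+q^2)$.

For $x\ge x_0$ put $\eps(x)=q^{-3}+q^{-1}\min(1,x/q)$. We claim that
\begin{equation}\label{A6}
\int_x^\infty(r\wedge1)\rho(r)\eps(r)\,dr\le Cq(x)^{-1/2}.
\end{equation}
Where $r\le q(r)$, the integrand is at most $C/(rq(r)^2)+Cq(x)^{-1/2}(1+r)^{-3/2}$, and $dr/r\le dq$. Where $\zeta=r/q(r)>1$, we have $q(r)\ge c\log(1+\zeta)$ because $h<1$. This range contributes at most $Cq(x)^{-1/2}\int_1^\infty\zeta^{-1}[\log(1+\zeta)]^{-3/2}d\zeta$. This proves (\ref{A6}). Consequently
\[
b(x)=G(\rho\eps)(\infty)-G(\rho\eps)(x)\quad\mbox{satisfies}\quad0\le b\le C(1+q)^{-1/2}.
\]
We shall take $\uo=u-Kb$ and $\uu=u+Kb$ for a large absolute constant $K$.

\medskip
\emph{Step 2: the effect of one stage.} Fix $x$ with $q=q(x)$ large. Put $z=\sqrt q$, $y=\sqrt{t_0}/z$ and $m=x-t_0$. By (\ref{q}),
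\begin{equation}\label{A7}
t_0=qy^2,\qquad m=qy,\qquad x=q(y+y^2),\qquad\sqrt{t_0}\,\phi(z)=\frac{2h}{1+y}.
\end{equation}
Thus $\eps(x)\asymp q^{-3}+(y\wedge1)/q$. Also $m\ge\min(x/2,\sqrt x)\ge\sqrt{xh}$, so $q(m/4)\ge q/3$. From $t_1\ge t_0$ and $x-t_1=z\sqrt{t_1}/2$ we get $t_1\le4t_0$ and $x-t_1\ge m/2$. For $t\le t_1$, therefore, $Y(t)$ has mean at least $m/2$ and standard deviation at most $2m/z$. So $P(Y(t)<m/4)\le\Phi(-z/8)$, which proves (iii).

For $\sigma=\rho$ or $\sigma=\rho\eps$, let $\tilde\sigma=\sigma1_{[m/4,\infty)}$. Let $f$ agree with $G\sigma$ on $[m/4,\infty)$ and have its derivative on all of $\mathbb R$ given by (\ref{A5}), with $\tilde\sigma$ in place of $\sigma$. Then $f'$ is bounded and Lipschitz, and $\frac12f''-f'=-\tilde\sigma$ almost everywhere. For $\xi<m/4$, Step 1 gives $|f(\xi)-G\sigma(\xi)|\le Cq^2(1+|\xi|/m)$. It\^o's formula and the normal tail bound yield
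\begin{equation}\label{A8}
G\sigma(x)-E\,G\sigma(Y(t))=\int_0^tE\tilde\sigma(Y(r))\,dr+O(q^{-4}),\qquad t\le t_1.
\end{equation}

Put $k(r)=E\tilde\rho(Y(r))$. For $r\le t_1$ write $Y(r)=\xi-\sqrt rZ$, where $\xi=x-r\ge m/2$ and $r/\xi^2\le4/q$. Then
\begin{equation}\label{A9}
k(r)=\rho(\xi)+\frac r2\rho''(\xi)+\frac{r^2}8\rho^{(4)}(\xi)+O(q^{-3}\rho(\xi))=\rho(\xi)\bigl(1+O(1/q)\bigr).
\end{equation}
To see this, apply Taylor's theorem and (\ref{A4}) on the event $\sqrt r|Z|\le\xi/2$. Its complement has probability at most $Cr^3/\xi^6\le Cq^{-3}(m/\xi)^6$, while $\sup\tilde\rho\le C(\xi/m)^2\rho(\xi)$. On the complement the Taylor polynomial of degree five is $O(\rho(\xi)r^3Z^6/\xi^6)$. This proves (\ref{A9}).

Since $\eps\ge c\eps(x)$ on $[m/4,2x]$, (\ref{A8}) now gives, for $t\le t_1$,
\begin{align}
Eb(Y(t))-b(x)&\ge c\eps(x)\int_0^tk-Cq^{-4},\label{A10}\\
\cL_tu(x)-u(x)&=e(t)+O(q^{-4}),\qquad e(t)=1+w(x,t)-\int_0^tk.\label{A11}
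\end{align}

\medskip
\emph{Step 3: $e(t_0)=O(\eps(x))$.} First let $y\le1$. For $\xi\in[m,x]$ we have $\xi=x(1+O(y))$ and $q(\xi)=q+O(y)$. So $\rho(\xi)=(1+O(y/q))g(q)q^{-2}\alpha'(\xi/q)$. By (\ref{A7}) and the Abel equation,
\[
\int_m^x\rho=\frac{g(q)}q+O(y/q).
\]
Differentiating $\rho$, with the bounds on $\omega$ in Lemma \ref{abel}, gives
\[
x^4\rho''(\xi)=6q-7+O(1/q+qy),\qquad x^6\rho^{(4)}(\xi)=120q+O(1+qy).
\]
Since $t_0/x^2=q^{-1}(1+y)^{-2}$, integration of (\ref{A9}) gives
\[
\int_0^{t_0}k=\frac{g(q)}q+\frac{6q-7}{4q^2}+\frac{120q}{24q^3}+O(\eps(x))=1+\frac2q-\frac6{q^2}+O(\eps(x)).
\]
By (\ref{mills}) and (\ref{A7}), $1+w(x,t_0)$ has the same expansion.

Now let $y>1$, so that $\eps(x)\asymp1/q$. On $[m,x]$ we have $\rho(\xi)=(1+O(1/q))\frac d{d\xi}\alpha(\xi/q(\xi))$. Moreover $\alpha(x/q)-\alpha(m/q)=1$. Since $q-q(m)\le2\log(1+y)$,
\[
0\le\alpha\Bigl(\frac m{q(m)}\Bigr)-\alpha\Bigl(\frac mq\Bigr)\le\frac{C\log(q/q(m))}{\log(1+y)}\le\frac{C'}q.
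\]
Hence $\int_0^{t_0}k=1+O(1/q)$, and $w(x,t_0)\le2/q$.

\medskip
\emph{Step 4: $e(t)\ge-C\eps(x)$ for $t\le t_1$.} Let $z_t=(x-t)/\sqrt t$. The derivative of $w(x,t)$ in $t$ is
\[
w'(t)=h^{-1}\bigl[\Phi(-z_t)+\phi(z_t)/(2\sqrt t)\bigr].
\]
On $(0,t_1]$ we have $-t\,dz_t/dt\ge z_t/2$ and $z_t^2\ge q/4$. It follows that $t^{-q/9}w'(t)$ is increasing there.

If $y\le1$, then $t_0w'(t_0)=1+O(y)$ by (\ref{A7}), and $t_0k=1+O(y+1/q)$ on $(0,t_1]$ by (\ref{A9}). So $|k/w'(t_0)-1|\le\eta$, where $\eta=C(y+1/q)$. Choose an absolute $y_*\in(0,1)$ so that $\eta\le1/2$ when $y\le y_*$ and $q$ is large. For such $y$,
\[
\frac{e'(t)}{w'(t_0)}\ \begin{cases}\ \ge(t/t_0)^{q/9}-1-\eta,&t_0\le t\le t_1,\\ \ \le(t/t_0)^{q/9}-1+\eta,&t\le t_0.\end{cases}
\]
As $t$ moves away from $t_0$, the function $e$ can thus decrease only while $|t-t_0|\le C\eta t_0/q$, and only at a rate at most $\eta w'(t_0)$. Hence $e(t)\ge e(t_0)-C\eta^2/q\ge-C'\eps(x)$.

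For the remaining case put $\vartheta=(q-z_t^2)/2$. For any $y$ and $t_0\le t\le t_1$, (\ref{mills}) and (\ref{A7}) give
\begin{equation}\label{A12}
w(x,t)\ge\frac{ce^\vartheta}{q(1+y)},\qquad t-t_0\le m(1-z_t/z)\le\frac{2m\vartheta}q.
\end{equation}
Let $y>y_*$, so that $\eps(x)\asymp1/q$. If $t\le t_0$, then $e(t)\ge e(t_0)-w(x,t_0)\ge-C/q$. On $[t_0,t_1]$ we have $k\le C/(m\log(1+y))$, so
\[
e(t)-e(t_0)\ge\frac1q\left[\frac{ce^\vartheta}{1+y}-2-\frac{C\vartheta}{\log(1+y)}\right]\ge-\frac{C'}q.
\]
The last inequality follows on substituting $\vartheta=\log(1+y)+\vartheta'$.

\medskip
\emph{Step 5: conclusion.} Choose first $K$ and then $Q$ large. Since $\int_0^{t_0}k\ge1/2$ and $\eps(x)\ge q^{-3}$, part (i) follows from (\ref{A10}), (\ref{A11}) and Step 3.

For $t\le t_1$ with $\int_0^tk\ge3/5$, Step 4 gives $\cL_t\uu(x)-\uu(x)\ge q^{-3}$ in the same way. If $\int_0^tk<3/5$, then $e(t)\ge2/5$, and the difference is at least $1/3$. This includes the case $x\le1$, $t\le t_0/2$, where $y\le1/q$ and $t_0k=1+O(1/q)$.

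Finally, $h<1$ implies $y\le\sqrt{x/q}\le Ce^{q/4}$. For $t>t_1$, (\ref{A12}) with $\vartheta=3q/8$ gives $w(x,t)\ge w(x,t_1)\ge ce^{q/8}/q$. Since $\uu\ge0$ and $\uu(x)\le Cq^2$, this completes (ii).\qed

\pf{Lemma \ref{closed}}
Write $\doteq$ for equality up to a quantity that tends to an absolute constant. Let $\beta(y)=\alpha(y)+1/y$. By Lemma \ref{abel}, $0\le y\beta'(y)\le C/\log(2+y)$. As $y\to0$ we have $y\beta'(y)\to1$ and $\beta(y)=\log y+o(1)$. For $r\ge x_0$ and $q=q(r)$, split
\[
\rho=\rho_0+\rho_1,\qquad\rho_0=g(q)/r^2,\qquad\rho_1=g(q)q^{-2}\beta'(r/q).
\]

The function $p(r)=(1-e^{-2r})r^{-2}-2r^{-1}1_{\{r<1\}}$ is $O((1+r)^{-2})$, and its integral over $(0,\infty)$ is $2-2\gamma_E-\log4$. We have
\[
G\rho_0(a)=\int_{x_0}^1\frac{2g(q)}r\,dr+\int_{x_0}^\infty g(q)p(r)\,dr-\int_a^\infty(1-e^{-2(r-a)})\frac{g(q)}{r^2}\,dr.
\]
In the first integral substitute $2\,dr/r=(1+1/q)\,dq$. In the others use $|g(q(r))-g(L)|\le C|\log r|$ and $x_0=O(h)$, together with $g(q(r))-L\to\frac12+2\log r$ for fixed $r$. This gives
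\begin{equation}\label{A13}
G\rho_0(a)\doteq\frac{L^2}2+\frac{3L}2-\frac{35}4\log L+(2-2\gamma_E-\log4)L-\frac La+L\int_0^\infty\frac{e^{-2r}\,dr}{(a+r)^2}.
\end{equation}

Since $\rho_1\le C/r$ and $\rho_1\to1/r$ pointwise, $G\rho_1(a)\doteq\int_1^a\rho_1$. Also $\rho_1=(1+O(1/q))\frac d{dr}\beta(r/q)$ and $\rho_1/q\le C\rho\eps$. So (\ref{A6}) gives
\[
G\rho_1(a)\doteq\beta(a/q(a))-\beta(1/L)\doteq\beta(a/q(a))+\log L.
\]
Finally $L\le q(a)\le L+2\log a$, so
\[
0\le\beta(a/L)-\beta(a/q(a))\le\frac{C\log a}{L\log(2+a/q(a))}.
\]
The right side is $O(L^{-1}\log L)$ if $a\le L^3$. Otherwise $a/q(a)\ge\sqrt a$, and it is $O(1/L)$. Thus $G\rho_1(a)\doteq\alpha(a/L)+L/a+\log L$. Adding (\ref{A13}) finishes the proof.\qed

\pf{Theorem \ref{walk}}
Constants may now depend on the step distribution. Tildes mark quantities for the walk, while $v$ and $w$ keep their Brownian meaning. Put $\eta=(\log2h)^{-1/2}$. The identity (\ref{sum}) still holds, with $\tilde w$. The variable $Z=(X(t)-t)/\sqrt t$ has mean 0 and variance 1. The nonuniform Berry--Esseen theorem of Nagaev (1965) states that, under a finite third moment,
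\begin{equation}\label{A14}
|P(Z<z)-\Phi(z)|\le Ct^{-1/2}(1+|z|)^{-3}\quad\mbox{for all }z.
\end{equation}
Integrating, a stage with quantile $z$ has
\begin{equation}\label{A15}
|\tilde w-w|\le Ch^{-1}(1+z^+)^{-2}.
\end{equation}

\emph{Upper bound.} We check (\ref{block}) for $\tilde\cL v-v$, with $e^{20}$ replaced by a larger constant if necessary. When $x$ and $h$ are both bounded, so is $\tilde\cL v(x)$, and this suffices.

If $x>h^{5/2}$ is large, rounding changes $z=z_h(x)$ by $O(x^{-1/2})$. Then $\tilde w=O(z^{-2})$ by (\ref{A15}), and still $Y\le F(x)+\sqrt x\,|Z|$. So the upper bound in (\ref{A2}) holds for $\tilde\cL v$, with $C/z$ in place of $2/z$.

If $x\le h^{5/2}$ and $h$ is large, the stage length is at least $c\log h$. For $x\le h$ this is because $z\le-c\sqrt{\log h}$ and $s\ge|z|$, and for $x>h$ it is because $s\ge\sqrt x-\sqrt{1+x}/h$. Rounding lowers the quantile and raises $w$ by at most $C/h$. Hence (\ref{A1}) holds for the walk, with $P(Y>0)\le\Phi(z)+C\eta$ as its middle relation. The last step in the proof of Lemma \ref{last} gives $\tilde\cL v(x)\le v(x)+C\eta$. This establishes (\ref{block}).

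The bound on visits to $I_j$ used Chebyshev's inequality and one further fact: from $I_0$ the sampler stops within a bounded number of stages, with probability bounded below. For large $h$ this follows as before, using (\ref{A14}). For bounded $h$ the distances and stage lengths in $I_0$ are bounded, so it is enough that a bounded number of consecutive steps each be at least $\tau$. That event has positive probability. Now (\ref{tel}) gives
\begin{equation}\label{A16}
\tilde v\le\tilde J\le v+C\eta\le N_h+C'\eta.
\end{equation}

\emph{Lower bound.} For $x>0$ define
\[
V(x)=\inf_{x'>0}\tilde v(x')\max(1,x/x'),
\]
and put $V=0$ on $(-\infty,0]$. Then $V\le\tilde v$, and $V(x)\le V(\kappa x)\le\kappa V(x)$ for $\kappa\ge1$. Conditioning on the first stage gives $\tilde v\ge\inf_t\tilde\cL_tV$.

By (\ref{A14}), (\ref{A15}) and Chebyshev's inequality, the proof of the lower bound in (\ref{lastb}) applies to $\tilde v$. The function $1+\Psi(\sqrt x/h)$ is increasing and concave, so that bound passes to $V$:
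\begin{equation}\label{A17}
V(x)\ge1+\Psi(\sqrt x/h)-Ch^{-1/4}.
\end{equation}
Likewise, if $z'=\sqrt{\log(x'/h^2)}\ge2$, the proof of (\ref{A2}) gives
\[
\tilde v(x')\ge1+\min\bigl\{ce^{z'}/z'^2-C,\ (1-4/z')V(F(x'))\bigr\}.
\]
Let $x>h^{5/2}$ be large and $z=z_h(x)$. By (\ref{A3}) and (\ref{A16}), $V(F(x))\le C\sqrt z$. If $x'\ge x/z$, then $z'\ge z/2$ and $F(x')\ge F(x)\min(1,x'/x)$. If $x'<x/z$, then $\tilde v(x')x/x'\ge z$. Together these give
\[
V(x)\ge1+(1-8/z)V(F(x))\ge1+V(F(x))-C(\log2h\cdot\log2x)^{-1/4}.
\]
The inequality between the outer terms is trivial for bounded $x>h^{5/2}$. Summing it along the orbit of $a$ and using (\ref{A17}), we obtain $\tilde v(a)\ge V(a)\ge N_h(a)-C\eta$. The last assertion of the theorem follows as (\ref{ratio}) did.\qed

\section*{REFERENCES}
\begin{list}{}{\setlength{\leftmargin}{1cm}\setlength{\itemindent}{-1cm}}
\item Bartroff, J. (2004). Asymptotically Optimal Multistage Hypothesis Tests, Ph.D.\ thesis, California Institute of Technology.
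\item Bartroff, J. (2006). Optimal multistage sampling in a boundary-crossing problem, \textit{Sequential Analysis} 25. Statement numbers refer to arXiv:1105.2322.
\item Bartroff, J. (2007). Asymptotically optimal multistage tests of simple hypotheses, \textit{Annals of Statistics} 35: 2075--2105.
\item Duren, P. L. (1983). \textit{Univalent Functions}, New York: Springer-Verlag.
\item Lorden, G. (1983). Asymptotic efficiency of three-stage hypothesis tests, \textit{Annals of Statistics} 11: 129--140.
\item Milnor, J. (2006). \textit{Dynamics in One Complex Variable}, third edition, Princeton: Princeton University Press.
\item Nagaev, S. V. (1965). Some limit theorems for large deviations, \textit{Theory of Probability and Its Applications} 10: 214--235.
\item Schmitz, N. (1993). \textit{Optimal Sequentially Planned Decision Procedures}, Lecture Notes in Statistics 79, New York: Springer-Verlag.
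\item Xing, Y. and Fellouris, G. (2022). 3-stage and 4-stage tests with deterministic stage sizes and non-iid data, arXiv:2206.09433.
\end{list}

\end{document}
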